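\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\PR}{\mathcal{PR}^d}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Rotational Crofton formulae\\ for arbitrary sets of positive reach}
\author{Claude}
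\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a rotational Crofton formula that is valid for every compact set of
positive reach and every position of the origin. Earlier versions assume a
transversality condition and exclude origins on the boundary. The first
assumption is shown to be redundant. Without the second, the formula acquires
one additional term, which is determined by the tangent cone at the origin and
occurs only for curvature measures of order zero. The mean total variation of
the curvature measures of the sections is bounded in terms of the reach,
optimally up to a dimensional constant. For Minkowski tensors of all orders and
ranks, on subspaces of any dimension, the rotational average is expressed in
closed form by hypergeometric functions.
\end{abstract}

\section{Introduction}

Local stereology infers the geometry of a spatial structure from random
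sections through a reference point \cite{jensen}. Take this point as the origin
$o$ of $\R^d$, and let $X$ be the structure. Up to normalization, the expected
value of a measurement $\Psi_L$ on an isotropic $j$-dimensional section is
\begin{equation}\label{intro}
\int_{\Li_j^d}\Psi_L(X\cap L)\,\di L,
\end{equation}
where $\Li_j^d$ is the Grassmannian. A rotational Crofton formula expresses
\eqref{intro} through the geometry of $X$.

For intrinsic volumes and sets of positive reach, such a formula was found by
Jensen and Rataj \cite{JR} and put in closed form by Auneau, Rataj and Jensen
\cite{ARJ}. Minkowski tensors that do not involve the normal vector were treated
in \cite{AZJ}. To our knowledge, the most general result is that of Svane and
Jensen \cite{SJ}, where $\Psi_L$ is the integral of a locally bounded function
against a generalized curvature measure of order $k$. They obtain explicit
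expressions for Minkowski tensors when $k=j-1$ and when $j=d-1$. Later work has
dealt with affine sections \cite{HW}, and with the opposite problem of finding
$\Psi_L$ such that \eqref{intro} is a given intrinsic volume, also for
subspaces containing a fixed subspace \cite{DK}.

The formulae in \cite{JR,SJ} rest on two assumptions: the origin is not on the
boundary of $X$, and almost every $L$ is transversal to $X$. Given the first,
the second is known for convex sets. It is also known for almost all translates
of a set of positive reach \cite[Proposition 1]{JR}. If the first is dropped,
the formula is false as it stands \cite[Remark 3.2]{SJ}. Note that the first
assumption excludes every reference point lying on a curve or surface under
study.

Here we remove both assumptions. For every compact set of positive reach, almost
all sections have positive reach, and the formula holds once a term is added
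that depends only on the tangent cone at $o$. The main difficulty is
integrability. The kernel has the singularity $|x|^{j-d}$, and for $k=0$ the
direct estimate diverges logarithmically. We get around this by a degree
argument on the normal cycle, which leads to a bound of the optimal order,
uniform in the position of $X$. We also evaluate the kernel for Minkowski
tensors in the whole range $0\le k<j<d$. The cases $k\le j-2\le d-4$ appear to be
new for tensors involving the normal, even for smooth convex bodies with $o$ in
the interior.

Section \ref{notation} fixes the notation and collects the facts that we quote.
Section \ref{rot} contains the general formula (Theorem \ref{main}) and its
closed form for Minkowski tensors (Theorem \ref{tensor}). The proof of Theorem
\ref{main} occupies the Appendix.

\section{Notation and definitions}\label{notation}

The letter $C$ stands for positive constants that depend only on $d$. We write
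$B_\rho$ for the closed ball with centre $o$ and radius $\rho$, $\Ha^m$ for the
Hausdorff measure, and $\sigma_m=\Ha^{m-1}(S^{m-1})$. The normalizations are
those of \cite{SJ}.

\subsection{Grassmann manifolds}

The invariant measure $\di L$ on $\Li_j^d$ has total mass
$c_{d,j}=\sigma_d\cdots\sigma_{d-j+1}/(\sigma_j\cdots\sigma_1)$, with
$c_{d,0}=1$. For $x\ne o$, the set $\Li_j^x$ of all $L\in\Li_j^d$ containing $x$
carries the invariant measure of mass $c_{d-1,j-1}$. The orthogonal projection
of $y$ onto $L$ is $p(y|L)$, and $\pi(y|L)=p(y|L)/|p(y|L)|$. If $A$ is a subspace
with $\dim A\ge d-j$ and $b_1,\dots,b_i$ is an orthonormal basis of $A^\perp$,
the generalized sine is
\[
\G(L,A)=|p(b_1|L)\wedge\dots\wedge p(b_i|L)|.
\]
It vanishes when $L+A\neq\R^d$.

\subsection{Generalized curvature measures}

For $x$ in a closed set $X$, let $\reach(X,x)$ be the supremum of the radii of
open balls around $x$ in which every point $y$ has a unique nearest point
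$p_X(y)$ in $X$. This is continuous in $x$, and its infimum is $\reach X$. The
class of non-empty compact sets with $\reach X>0$ is $\PR$. For $X\in\PR$ the
tangent cone $\Tan(X,x)$ is convex, and its polar is the normal cone $\Nor(X,x)$.
The unit normal bundle
\[
\nor X=\{(x,n)\in X\times S^{d-1}\mid n\in\Nor(X,x)\}
\]
is compact and $(d-1)$-rectifiable. We put
$\nor_*X=\{(x,n)\in\nor X\mid x\ne o\}$. With $R=\reach X$, the following holds.
\begin{itemize}
\item[(R1)] $\langle y-x,n\rangle\le |y-x|^2/(2R)$ for $y\in X$ and
$(x,n)\in\nor X$ \cite[Theorem 4.8]{Fe}.
\item[(R2)] If $x\in X\cap L$ and $\Nor(X,x)\cap L^\perp=\{o\}$, then
$\reach(X\cap L,x)>0$ and $\Tan(X\cap L,x)=\Tan(X,x)\cap L$
\cite[Theorem 4.10]{Fe}.
\item[(R3)] If a closed ball $B$ of radius $\rho<R$ meets $X$, then
$\reach(X\cap B)>\rho$ \cite[Lemma 3.4]{RZaj}.
\end{itemize}

At $\Ha^{d-1}$-almost every $(x,n)\in\nor X$ there are principal curvatures
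$\kappa_i\in[-1/R,\infty]$ and principal directions $a_1,\dots,a_{d-1}$, which
form an orthonormal basis of $n^\perp$; see \cite{Z,RZ}. For
$I\subseteq\{1,\dots,d-1\}$ let
\[
K_I=\prod_{i\in I}\frac{\kappa_i}{\sqrt{1+\kappa_i^2}}
\prod_{i\notin I}\frac{1}{\sqrt{1+\kappa_i^2}},\qquad
A_I=\spn\{a_i\mid i\notin I\},
\]
where limits are taken if $\kappa_i=\infty$. The map $(x,n,t)\mapsto x+tn$ is
injective on $\nor X\times(0,R)$, and its Jacobian is $\sum_I t^{|I|}K_I$.

Let $Y\subseteq L\in\Li_j^d$ have positive reach. Its generalized curvature
measures relative to $L$ are the signed measures $\Lambda_k^L(Y;\cdot)$ on
$\R^d\times S^{d-1}$ such that, for $\eps<\reach Y$ and Borel sets $W$,
\begin{multline}\label{steiner}
\Ha^j\Big(\Big\{y\in L\;\Big|\;0<|y-p_Y(y)|<\eps,\
\Big(p_Y(y),\tfrac{y-p_Y(y)}{|y-p_Y(y)|}\Big)\in W\Big\}\Big)\\
=\sum_{k=0}^{j-1}\frac{\sigma_{j-k}}{j-k}\,\eps^{j-k}\Lambda_k^L(Y;W).
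\end{multline}
We set $\Lambda_k^L(\emptyset;\cdot)=0$ and denote the total variation measure by
$|\Lambda_k^L|(Y;\cdot)$. Two sets that agree in an open set have the same
curvatures and curvature measures there. For a locally bounded Borel function
$\psi$ on $\Li_j^d\times\R^d\times S^{d-1}$, let
\[
\Psi^\psi_{k,L}(Y)=\int\psi(L,x,u)\,\Lambda_k^L(Y;\di(x,u)).
\]

\subsection{Minkowski tensors}

We identify symmetric tensors with homogeneous polynomials. A vector $y$ thus
corresponds to $\langle y,\cdot\rangle$, and the metric tensor $Q(U)$ of a
subspace $U$ corresponds to $|p(\cdot|U)|^2$. The Minkowski tensors relative to
$L$ are
\[
\Phi^{r,s}_{k,L}(Y)=\frac{\sigma_{j-k}}{r!\,s!\,\sigma_{j-k+s}}
\int x^ru^s\,\Lambda_k^L(Y;\di(x,u)),\qquad r,s\ge0,\quad 0\le k<j.
\]

Suppose that $\dim U=d-2\ge1$, and let $\omega$ be uniformly distributed on the
unit sphere of $U$. With $(a)_q=a(a+1)\cdots(a+q-1)$, put
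\[
\lambda_q=\frac{(\frac12)_q}{(\frac{d-2}2)_q},\qquad
[S]_q=\frac{(\tr S)\,Q(U)^q+2q\,Q(U)^{q-1}S}{d-2+2q},
\]
where $S$ is a symmetric tensor of rank two on $U$. The odd moments of $\omega$
vanish, and $\E\langle\omega,y\rangle^{2q+2}=\lambda_{q+1}|y|^{2q+2}$ for
$y\in U$. Differentiating once and twice in $y$ gives, for $z\in U$,
\begin{equation}\label{moments}
\E\big(\langle z,\omega\rangle\,\omega^{2q+1}\big)=\lambda_{q+1}Q(U)^qz,\qquad
\E\big(S(\omega,\omega)\,\omega^{2q}\big)=\lambda_q[S]_q.
\end{equation}

\subsection{Hypergeometric functions}

Gauss's hypergeometric function enters through Euler's integral
\begin{equation}\label{euler}
{}_2F_1(a,b;c;\zeta)=\frac{\Gamma(c)}{\Gamma(b)\Gamma(c-b)}
\int_0^1y^{b-1}(1-y)^{c-b-1}(1-\zeta y)^{-a}\,\di y,\qquad 0<b<c.
\end{equation}
It is finite for $0\le\zeta<1$, and also for $\zeta=1$ if $c>a+b$.

\section{Rotational Crofton formulae}\label{rot}

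\subsection{The general formula}

For $0\le k<j<d$, write
\[
\mathcal R^\psi_{j,k}(X)=\frac1{\sigma_{j-k}}\int_{\nor_*X}
\sum_{|I|=j-k-1}\frac{K_I}{|x|^{d-j}}
\int_{\Li_j^x}\psi\big(L,x,\pi(n|L)\big)
\frac{\G(L,A_I)^2}{|p(n|L)|^{j-k}}\,\di L\,\di\Ha^{d-1},
\]
where the inner integrand is zero if $n\perp L$. The known result, which we
shall use locally, reads as follows.

\begin{thm}[Svane and Jensen {\cite[Theorem 3.1]{SJ}}]\label{known}
Let $X\in\PR$ and $0\le k<j<d$. Assume that
\begin{itemize}
\item[\rm(i)] $o\notin\partial X$,
\item[\rm(ii)] for almost all $L\in\Li_j^d$, no $(x,n)\in\nor X$ satisfies
$x\in L$ and $n\perp L$.
\end{itemize}
Then, for every locally bounded Borel function $\psi$, the integral
$\int_{\Li_j^d}\Psi^\psi_{k,L}(X\cap L)\,\di L$ exists and equals
$\mathcal R^\psi_{j,k}(X)$.
\end{thm}

In the arXiv version of \cite{SJ}, condition (ii) is misprinted with $n\perp x$.
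We have stated the condition that is used in the proof given there.

If $o\in X$, let $T=\Tan(X,o)$ and
\[
N_L=\{u\in L\cap S^{d-1}\mid\langle u,y\rangle\le0\text{ for all }y\in T\cap L\}.
\]
If $o\notin X$, let $N_L=\emptyset$. Thus $N_L$ is empty unless
$o\in\partial X$. Our main result is the following.

\begin{thm}\label{main}
Let $X\in\PR$ have reach $R\in(0,\infty]$, and let $0\le k<j<d$.
\begin{itemize}
\item[\rm(a)] For almost all $L\in\Li_j^d$, the set $X\cap L$ is empty or has
positive reach.
\item[\rm(b)] For every $\rho>0$,
\[
\int_{\Li_j^d}|\Lambda_k^L|\big(X\cap L;B_\rho\times S^{d-1}\big)\,\di L
\le C\rho^k\Big(1+\frac\rho R\Big)^{j-k}.
\]
\item[\rm(c)] For every locally bounded Borel function $\psi$,
\[
\int_{\Li_j^d}\Psi^\psi_{k,L}(X\cap L)\,\di L=\mathcal R^\psi_{j,k}(X)
+\frac{\one_{\{k=0\}}}{\sigma_j}\int_{\Li_j^d}\int_{N_L}\psi(L,o,u)\,
\Ha^{j-1}(\di u)\,\di L,
\]
and all integrals converge absolutely.
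\end{itemize}
\end{thm}

The proof is given in the Appendix.

\begin{ex}
The counterexample in \cite[Remark 3.2]{SJ} is a planar polygon with a vertex at
$o$, with $j=1$, $k=0$ and $\psi=1$. Let the polygon be convex, with angle
$\varphi$ at $o$. Then
$\mathcal R^1_{1,0}(X)=\frac12\int_{\partial X}|\langle x,n\rangle||x|^{-2}
\,\di\Ha^1=\varphi/2$. The set $N_L$ has one point for lines of total measure
$\varphi$, and two points for the other lines. The additional term is therefore
$\pi-\varphi/2$, and the sum is $c_{2,1}=\pi$, as it must be.
\end{ex}

\begin{rem}
Up to the value of $C$, the bound in (b) is attained for all $\rho$ and $R$ by a
set of reach at least $R$. For $\rho\le10R$, take $X=B_\rho$. For $\rho>10R$, take
the union of the balls of radius $R$ with centres in
$4R\mathbb Z^d\cap B_{\rho-R}$. There are at least $(\rho/R)^d/C$ such balls. For
each of them, the subspaces passing within distance $R/2$ of its centre have
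measure at least $(R/\rho)^{d-j}/C$, and each such section contributes at least
$R^k/C$. The total is at least $\rho^jR^{k-j}/C$.
\end{rem}

\begin{rem}
The fixed point cannot be replaced by a fixed line. For small $\rho$, the set
$X=\{x\in\R^3\mid x_3\le x_1x_2\}\cap B_\rho$ has positive reach by (R3). The
plane $x_3=tx_2$ contains the $x_1$-axis. If $|t|<\rho$, its intersection with $X$
is given near $(t,0,0)$ by $x_2(x_1-t)\ge0$, which describes two opposite
quadrants. Hence (a) fails for a set of planes through the axis that has
positive measure.
\end{rem}

\subsection{Closed form for Minkowski tensors}

Fix $0\le k<j<d$ and $s\ge0$, and put $\ell=d-j+k$. For $x\ne o$, $n\in S^{d-1}$
and an $\ell$-dimensional subspace $A\subseteq n^\perp$, the kernel to be
evaluated is
\begin{equation}\label{kernel}
\Theta^s(x,n,A)=\int_{\Li_j^x}\pi(n|L)^s\,\frac{\G(L,A)^2}{|p(n|L)|^{j-k}}\,\di L.
\end{equation}
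Write
\[
e=\frac x{|x|},\qquad \tau=\langle e,n\rangle,\qquad \alpha=\sqrt{1-\tau^2},
\qquad n=\tau e+\alpha v,
\]
where $v\perp e$ is a unit vector, chosen arbitrarily if $\alpha=0$. For $j=1$,
the set $\Li_1^x$ consists of a single line and $A=n^\perp$, so
\begin{equation}\label{jone}
\Theta^s=|\tau|(\sgn\tau)^se^s.
\end{equation}

For $j\ge2$, let $U=\{e,v\}^\perp$ and $\xi=\alpha e-\tau v$. Then
$n^\perp=\R\xi\oplus U$ and $p(e|n^\perp)=\alpha\xi$. The subspace $A$ enters
through
\[
\beta=|p(\xi|A)|^2,\qquad z=p\big(p(\xi|A)\,|\,U\big),\qquad
S=\sum_i p(b_i|U)^2,\qquad D=\beta S-z^2,
\]
where $(b_i)$ is an orthonormal basis of $A$. We also need the constants
\[
\gamma=\frac{(j-2)!\,(\ell-1)!}{k!\,(d-3)!},\qquad
\theta=\frac{d-j-1}{\ell-1}\quad(\theta=0\text{ if }\ell=1),
\]
and the functions
\[
F_{a,b}=\frac{(\frac{j-1}2)_a(\frac{d-j}2)_b}{(\frac{d-1}2)_{a+b}}\;
{}_2F_1\Big(\tfrac{j-k+s}2,\tfrac{d-j}2+b;\tfrac{d-1}2+a+b;\alpha^2\Big).
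\]

\begin{prop}\label{closed}
For $2\le j<d$, $0\le k<j$ and $s\ge0$,
\begin{align*}
\frac{\Theta^s(x,n,A)}{\gamma\,c_{d-1,j-1}}
={}&\sum_{a+b+2q=s}\binom{s}{a,b,2q}\lambda_q\,\tau^a\alpha^{b+2q}e^av^b\\
&\qquad\times\Big(\tau^2F_{b+q,q+1}\,[\beta Q(U)-\theta D]_q
+F_{b+q+1,q}\,[S-\theta D]_q\Big)\\
&+2\sum_{a+b+2q+1=s}\binom{s}{a,b,2q+1}\lambda_{q+1}\,\tau^{a+1}\alpha^{b+2q+1}
F_{b+q+1,q+1}\,e^av^b\,Q(U)^qz.
\end{align*}
If $\tau=0$, the terms containing a positive power of $\tau$ are to be omitted.
\end{prop}

\begin{proof}
We begin with the coordinates used for $k=j-1$ in \cite{SJ}. Let $L$ be uniformly
distributed on $\Li_j^x$, and put $t=|p(v|L)|$ and $\bar t=\sqrt{1-t^2}$. Since
$L\cap e^\perp$ is a uniform $(j-1)$-dimensional subspace of $e^\perp$, the
variable $t^2$ has the beta distribution with parameters $\frac{j-1}2$ and
$\frac{d-j}2$. Almost surely,
\[
L=\spn\{e,w\}\oplus M,\qquad w=\pi(v|L)=tv+\bar t\omega,
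\]
where $\omega\in U$ is a unit vector and $M$ is a $(j-2)$-dimensional subspace of
$H=U\cap\omega^\perp$. By invariance under $O(U)$, the vector $\omega$ is uniform
and independent of $t$, and $M$ is uniform in $H$ given $(t,\omega)$. We have
\begin{equation}\label{proj}
p(n|L)=\tau e+\alpha t^2v+\alpha t\bar t\omega,\qquad
P^2:=|p(n|L)|^2=t^2+\tau^2\bar t^2=1-\alpha^2\bar t^2.
\end{equation}
The vectors
\[
f=\frac{\alpha te-\tau w}P=\frac{t\xi-\tau\bar t\omega}P,\qquad
g=\frac{\tau\bar t\xi+t\omega}P
\]
form an orthonormal basis of $\spn\{\xi,\omega\}$. Moreover,
$n^\perp=\spn\{f,g\}\oplus H$ and $L\cap n^\perp=\R f\oplus M$.

Next we average $\G(L,A)^2$ over $M$. Let $m=j-k-1$, and let $\eta$ be a unit
simple $m$-vector spanning $A^\perp\cap n^\perp$. Decompose it as
\[
\eta=\eta_0+f\wedge\eta_1+g\wedge\eta_2+f\wedge g\wedge\eta_3,
\qquad \eta_0,\dots,\eta_3\in\textstyle\bigwedge H.
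\]
Let $\Pi$ be the orthogonal projection of $\bigwedge H$ onto $\bigwedge M$. The
space $A^\perp$ is spanned by $n\wedge\eta$, and $L$ is the orthogonal sum of
$\R p(n|L)$, $\R f$ and $M$. Therefore
\[
\G(L,A)^2=P^2\big(|\Pi\eta_0|^2+|\Pi\eta_1|^2\big).
\]
We also have
\begin{gather*}
|\eta_0|^2+|\eta_1|^2=|\eta\wedge g|^2=|p(g|A)|^2,\\
|\eta_0|^2=|\eta\wedge\xi\wedge\omega|^2=|p(\xi|A)\wedge p(\omega|A)|^2
=D(\omega,\omega).
\end{gather*}
The mean of $\Pi$ over $M$ commutes with $O(H)$, so it is a multiple $\gamma_i$ of
the identity on $\bigwedge^iH$. Taking traces gives
$\gamma_i=\binom{j-2}i/\binom{d-3}i$. For $1\le m\le d-3$ we have
$\gamma_{m-1}=\gamma$ and $\gamma_m=\gamma(1-\theta)$, and hence
\[
\E_M\,\G(L,A)^2=\gamma P^2\big(|p(g|A)|^2-\theta D(\omega,\omega)\big).
\]
This also holds for $m=0$, where $\eta_1=0$ and $\gamma(1-\theta)=1$, and for
$m=d-2$, where $\eta_0=0$ and $\gamma_{m-1}=\gamma$. Inserting $g$ and $P$, we
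obtain
\begin{equation}\label{mean}
\frac{\E_M\,\G(L,A)^2}\gamma
=\tau^2\bar t^2\big(\beta-\theta D(\omega,\omega)\big)
+t^2(S-\theta D)(\omega,\omega)+2\tau t\bar t\langle z,\omega\rangle.
\end{equation}

It remains to multiply \eqref{mean} by
\[
\frac{\pi(n|L)^s}{P^{j-k}}=\frac1{P^{j-k+s}}\sum_{a+b+l=s}\binom s{a,b,l}
\tau^a\alpha^{b+l}\,t^{2b+l}\,\bar t^{\,l}\,e^av^b\omega^l
\]
and to take the mean. The first two terms in \eqref{mean} pair with $l=2q$, and
the last pairs with $l=2q+1$. The means over $\omega$ are given by
\eqref{moments}. By \eqref{euler}, the means over $t$ are
\begin{equation}\label{Fmean}
\E\big(t^{2a}\,\bar t^{\,2b}P^{-(j-k+s)}\big)=F_{a,b}.
\end{equation}
If $\tau=0$, the omitted terms vanish before integration. The others involve only
$F_{b+q+1,q}$ with $b+2q=s$, and these are finite.
\end{proof}

For $Y\in\PR$, and also for closed convex sets $Y$, put
\[
\mathcal M^{r,s}_{j,k}(Y)=\frac1{r!\,s!\,\sigma_{j-k+s}}\int_{\nor_*Y}
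\frac{x^r}{|x|^{d-j}}\sum_{|I|=j-k-1}K_I\,\Theta^s(x,n,A_I)\,\di\Ha^{d-1},
\]
with $\Theta^s$ given explicitly by \eqref{jone} and Proposition \ref{closed}.

\begin{thm}\label{tensor}
For all $X\in\PR$, $0\le k<j<d$ and $r,s\ge0$,
\[
\int_{\Li_j^d}\Phi^{r,s}_{k,L}(X\cap L)\,\di L=\mathcal M^{r,s}_{j,k}(X)
+\one_{\{k=r=0,\ o\in\partial X\}}\,\mathcal M^{0,s}_{j,0}\big(\Tan(X,o)+B_1\big).
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{main}(c) to the coordinates of $x^ru^s$. Only the last term
needs attention, and it vanishes unless $k=r=0$ and $o\in\partial X$.

In that case let $Y=T+B_1$, a closed convex set with $o$ in its interior. The
recession cone of $Y\cap L$ is $T\cap L$. Hence every outer unit normal of
$Y\cap L$ in $L$ lies in $N_L$. Conversely, every unit vector in the interior of
the polar cone of $T\cap L$ in $L$ is such a normal, and these vectors make up
$\Ha^{j-1}$-almost all of $N_L$. On the normal bundle of $Y\cap L$, the density of
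$\sigma_j\Lambda_0^L(Y\cap L;\cdot)$ is the Jacobian of $(x,u)\mapsto u$, and this
map has convex fibres. The area formula therefore gives
\[
\int h(u)\,\Lambda_0^L(Y\cap L;\di(x,u))=\frac1{\sigma_j}\int_{N_L}h\,\di\Ha^{j-1}
\]
for bounded Borel functions $h\ge0$. Now apply Theorem \ref{main}(c) to
$Y\cap B_{2\rho}$ and $\psi=\one_{B_\rho}(x)h(u)$, and let $\rho\to\infty$. All
terms are non-negative, so by monotone convergence
\[
\frac1{\sigma_j}\int_{\Li_j^d}\int_{N_L}h\,\di\Ha^{j-1}\,\di L
=\mathcal R^h_{j,0}(Y).
\]
The left side is finite. By linearity, the identity extends to the coordinates
of $u^s$.
\end{proof}

\subsection{The cases $s=0$ and $s=1$}

Let $j\ge2$. From $\tr S=\ell-\beta$ and $|z|^2=\beta-\beta^2$ we get
$\theta\tr D=(d-j-1)\beta$. Put
\[
G_b=(j-1)\beta\tau^2F_{b,1}+\big(k+(d-j)(1-\beta)\big)F_{b+1,0},
\]
and recall that $F_{a,b}$ depends on $s$. Proposition \ref{closed} gives
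\begin{equation}\label{szero}
\Theta^0=\frac{\gamma\,c_{d-1,j-1}}{d-2}\,G_0,\qquad
\Theta^1=\frac{\gamma\,c_{d-1,j-1}}{d-2}
\big(\tau G_0\,e+\alpha G_1\,v+2\tau\alpha F_{1,1}\,z\big).
\end{equation}
The case $s=0$ is the one considered in \cite{ARJ}.

\begin{ex}
Let $d=3$, $j=2$ and $k=s=0$. Then $F_{1,0}=1/(1+|\tau|)$ and
$\tau^2F_{0,1}=|\tau|/(1+|\tau|)$. Write $\xi_i=\langle\xi,a_i\rangle$. For every
compact set $X\subseteq\R^3$ of positive reach, the Euler characteristic $\chi$ of
the sections satisfies
\begin{align*}
\int_{\Li_2^3}\chi(X\cap L)\,\di L
={}&\frac12\int_{\nor_*X}\sum_{i=1}^2\frac{K_{\{i\}}}{|x|}\,
\frac{\xi_i^2+|\tau|(1-\xi_i^2)}{1+|\tau|}\,\di\Ha^2
+\frac1{2\pi}\int_{\Li_2^3}\Ha^1(N_L)\,\di L.
\end{align*}
For a disc centred at $o$, the two terms on the right are $2\pi$ and $0$. For a
segment ending at $o$, they are $0$ and $2\pi$.
\end{ex}

\appendix
\section*{Appendix}
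\setcounter{section}{1}
\setcounter{thm}{0}

We prove Theorem \ref{main}. Throughout, $X\in\PR$, $R=\reach X$ and
$0\le k<j<d$. The first lemma shows that (i) implies (ii) in Theorem
\ref{known}. It is a Sard-type argument in the spirit of
\cite[Theorem 6.11]{Fe}, where all rigid motions are available.

\begin{lem}\label{sard}
For almost all $L\in\Li_j^d$, no $(x,n)\in\nor_*X$ satisfies $x\in L$ and
$n\perp L$.
\end{lem}

\begin{proof}
Fix $0<\eps<R$. By \cite[Theorem 4.8]{Fe}, the points at distance $\eps$ from $X$
form a compact $C^1$ hypersurface $Y$. The maps $x(y)=p_X(y)$ and
$n(y)=(y-x(y))/\eps$ are Lipschitz on $Y$ and parametrize $\nor X$, and $n(y)$ is
normal to $Y$. Let a dot denote a derivative in any tangent direction. Wherever
the maps are differentiable,
\[
\langle\dot x,n\rangle=\langle\dot y,n\rangle-\eps\langle\dot n,n\rangle=0.
\]
Let $Z=\{y\in Y\mid x(y)\ne o,\ \langle x(y),n(y)\rangle=0\}$. The differential of
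a Lipschitz function vanishes almost everywhere on its zero set. Applying this to
$\langle x,n\rangle$, we find that
\begin{equation}\label{legendre}
\langle x,\dot n\rangle=0\quad\text{at $\Ha^{d-1}$-almost every point of $Z$.}
\end{equation}

Let $e_1,\dots,e_d$ be the standard basis. By Gram--Schmidt orthonormalization,
$Z$ is covered by countably many open sets $V\subseteq Y$, each carrying a
Lipschitz map $\vartheta:V\to O(d)$ with $\vartheta e_1=\pi(x|n^\perp)$ and
$\vartheta e_d=n$. The manifold
$\mathcal N=\{M\in\Li_j^d\mid e_1\in M\subseteq e_d^\perp\}$ has dimension
$(j-1)(d-j-1)$. Thus
\[
\Gamma:V\times\mathcal N\to\Li_j^d,\qquad \Gamma(y,M)=\vartheta(y)M,
\]
is a Lipschitz map between manifolds of the same dimension $j(d-j)$. Every
exceptional subspace lies in one of the sets $\Gamma((Z\cap V)\times\mathcal N)$.

Identify $L=\Gamma(y,M)$ with the orthogonal projection $\Pi$ onto $L$. We have
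$\Pi n=o$ on all of $V\times\mathcal N$, and $\Pi x=x$ when $y\in Z$. By
\eqref{legendre}, at almost every point of $(Z\cap V)\times\mathcal N$,
\[
\langle\dot\Pi n,x\rangle=-\langle\Pi\dot n,x\rangle=-\langle\dot n,x\rangle=0
\]
in all directions. On the other hand, rotating $L$ in the plane spanned by $x$
and $n$ produces a tangent vector $\dot\Pi$ of $\Li_j^d$ with
$\langle\dot\Pi n,x\rangle\ne0$. So the Jacobian of $\Gamma$ vanishes almost
everywhere on $(Z\cap V)\times\mathcal N$. By the area formula, the image of this
set is null.
\end{proof}

At the origin, transversality can fail for a set of subspaces of positive
measure. The next lemma shows that this is harmless.

\begin{lem}\label{origin}
For almost all $L\in\Li_j^d$, the set $X\cap L$ is empty or has positive reach,
and $\Tan(X\cap L,o)=T\cap L$ if $o\in X$.
\end{lem}

\begin{proof}
By Lemma \ref{sard} and (R2), for almost all $L$ we have $\reach(X\cap L,x)>0$ at
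every $x\ne o$ in $X\cap L$. Since $X\cap L$ is compact, it remains to consider the
point $o$ when $o\in X$. There are three cases.

If $\Nor(X,o)\cap L^\perp=\{o\}$, then (R2) applies at $o$.

If $T\cap L=\{o\}$, then $\Tan(X\cap L,o)\subseteq T\cap L=\{o\}$. So $o$ is an
isolated point of $X\cap L$, and both claims hold at $o$.

Otherwise there are unit vectors $n\in\Nor(X,o)\cap L^\perp$ and $x\in T\cap L$.
Then $\langle y-x,n\rangle=\langle y,n\rangle\le0$ for all $y\in T$, so
$(x,n)\in\nor_*(T\cap B_1)$. By Lemma \ref{sard}, applied to the compact convex
set $T\cap B_1$, this happens only for a null set of subspaces.
\end{proof}

We turn to integrability. For $0\le m\le d-1$, let $\mu_m$ be the measure on
$\nor X$ with density $\sum_{|I|=m}|K_I|$ with respect to $\Ha^{d-1}$.

\begin{lem}\label{mass}
For every $\rho>0$,
$\mu_m(\{|x|\le\rho\})\le C\rho^{d-1-m}(1+\rho/R)^{m+1}$.
\end{lem}

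\begin{proof}
Let $0<t<\rho_0=\frac12\min(\rho,R)$. Since $t\kappa_i\ge-\frac12$, we have
$1+t\kappa_i\ge\frac13(1+t|\kappa_i|)$. The Jacobian of the injective map
$(x,n,t)\mapsto x+tn$ is therefore at least $3^{1-d}\sum_It^{|I|}|K_I|$. For
$|x|\le\rho$, the image lies in $B_{2\rho}$. Hence
$\rho_0^{m+1}\mu_m(\{|x|\le\rho\})\le C\rho^d$.
\end{proof}

For $k=0$, Lemma \ref{mass} bounds the contribution of each dyadic shell around
$o$ only by a constant. The next lemma supplies the missing summability. Its
proof uses the normal cycle
\[
N_X(\phi)=\int_{\nor X}\Big\langle\bigwedge_{i=1}^{d-1}
\frac{(a_i,\kappa_ia_i)}{\sqrt{1+\kappa_i^2}},\,\phi\Big\rangle\,\di\Ha^{d-1},
\]
where $\phi$ is a smooth $(d-1)$-form on $\R^d\times S^{d-1}$ and
$(n,a_1,\dots,a_{d-1})$ is positively oriented. It vanishes on exact forms
\cite{Z,RZ}. As before, $e=x/|x|$ and $\tau=\langle e,n\rangle$.

\begin{lem}\label{degree}
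If $X\subseteq B_\rho$ and $\reach X\ge\rho$, then
\[
\int_{\nor_*X}\sum_I|x|^{|I|+1-d}\,|K_I|\,\big(|\tau|+1-|p(e|A_I)|^2\big)
\,\di\Ha^{d-1}\le C.
\]
\end{lem}

\begin{proof}
Let $\delta$ be the distance from $o$ to $X$. Split $\nor_*X$ into the shells
$2^{-i-1}\rho<|x|\le2^{-i}\rho$, which are empty when $2^{-i}\rho<\delta$. Lemma
\ref{mass} and summation of two geometric series give
\begin{equation}\label{errors}
\int_{\nor_*X}|x|^{m+1-d}\Big(\frac{|x|}\rho+\frac\delta{|x|}\Big)\,\di\mu_m\le C,
\qquad 0\le m\le d-1.
\end{equation}
Lemma \ref{mass} also shows that $\mu_m(\{x=o\})=0$ for $m<d-1$.

Consider the closed solid angle form
$\Omega_y(w_1,\dots,w_{d-1})=|y|^{-d}\det(y,w_1,\dots,w_{d-1})$ on
$\R^d\setminus\{o\}$. For $\eps>0$, put
\[
|x|_\eps=\sqrt{|x|^2+\eps^2},\qquad y=\frac x{|x|_\eps},\qquad V_\eps(x,n)=y+2n.
\]
Since $|y|<1$, the maps $(x,n)\mapsto ty+2n$, $0\le t\le1$, do not vanish. They
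form a smooth homotopy from $V(x,n)=2n$ to $V_\eps$, so $V_\eps^*\Omega-V^*\Omega$
is exact. Consequently
\begin{equation}\label{homotopy}
N_X(V_\eps^*\Omega)=N_X(V^*\Omega)=\int_{\nor X}K_{\{1,\dots,d-1\}}\,\di\Ha^{d-1}
\le C,
\end{equation}
where the last step uses Lemma \ref{mass}.

We compute the left side. The differential of $V_\eps$ maps $(a_i,o)$ to
$(a_i-\langle y,a_i\rangle y)/|x|_\eps$, and $(o,a_i)$ to $2a_i$. For a given $I$,
let $w_i=a_i$ if $i\in I$, and $w_i=a_i-\langle y,a_i\rangle y$ otherwise. Then
\[
\det(y,w_1,\dots,w_{d-1})=\langle y,n\rangle,\qquad
\det(n,w_1,\dots,w_{d-1})=1-|p(y|A_I)|^2.
\]
Put
\[
h=\langle y,n\rangle,\qquad \nu_I=2\big(1-|p(y|A_I)|^2\big),\qquad
g_I=\frac{2^{|I|}\,|x|_\eps^{|I|+1-d}}{|y+2n|^d}.
\]
By multilinearity, \eqref{homotopy} becomes
\begin{equation}\label{signed}
\int_{\nor X}\sum_Ig_IK_I(h+\nu_I)\,\di\Ha^{d-1}\le C.
\end{equation}
Here $1\le|y+2n|\le3$, so $g_I$ and $|x|_\eps^{|I|+1-d}$ agree up to a factor
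between $1/C$ and $C$.

Let a superscript minus denote the negative part. Since $h+\nu_I\le3$,
\begin{equation}\label{signs}
|K_I|(|h|+\nu_I)\le K_I(h+\nu_I)+2|K_I|h^-+6K_I^-.
\end{equation}
To estimate $h^-$, choose $x_0\in X$ with $|x_0|=\delta$. Then $|x_0-x|\le2|x|$ for
$x\in X$, and (R1) gives $-\langle x,n\rangle\le2|x|^2/\rho+\delta$. Thus
\[
h^-\le\frac{2|x|}\rho+\frac\delta{|x|}\quad\text{for }x\ne o,
\]
while $h=0$ for $x=o$. Next, if $K_I<0$, then $-1/\rho\le\kappa_i<0$ for some
$i\in I$. Hence
\[
K_I^-\le\frac1\rho\sum_{i\in I}|K_{I\setminus\{i\}}|.
\]
In particular, $K_I^-$ vanishes almost everywhere on $\{x=o\}$. Finally,
$g_I\le C|x|^{|I|+1-d}$ for $x\ne o$. So \eqref{errors}, used with $m=|I|$ and with
$m=|I|-1$, yields
\[
\int_{\nor X}g_I\big(|K_I|h^-+K_I^-\big)\,\di\Ha^{d-1}\le C.
\]
Together with \eqref{signed} and \eqref{signs}, this shows that
\[
\int_{\nor X}\sum_I|x|_\eps^{|I|+1-d}\,|K_I|(|h|+\nu_I)\,\di\Ha^{d-1}\le C
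\]
for all $\eps>0$. On $\nor_*X$ we have $y\to e$ as $\eps\to0$, and Fatou's lemma
completes the proof.
\end{proof}

For a Borel set $E\subseteq\R^d$, define
\[
J(E)=\int_{\nor_*X}\frac{\one_E(x)}{|x|^{d-j}}\sum_{|I|=j-k-1}|K_I|\,
\Theta^0(x,n,A_I)\,\di\Ha^{d-1}.
\]
This dominates the integral defining $\sigma_{j-k}\mathcal R^\psi_{j,k}(X)$
whenever $|\psi|\le\one_E(x)$.

\begin{lem}\label{Jbound}
For every $\rho>0$, $J(B_\rho)\le C\rho^k(1+\rho/R)^{j-k}$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{thetabound}
\Theta^0(x,n,A)\le C\big(k+|\tau|+1-|p(e|A)|^2\big).
\end{equation}
For $j=1$ this follows from \eqref{jone}. For $j\ge2$ we use \eqref{szero} and
\eqref{Fmean}, which do not depend on Theorem \ref{main}. The density of $t$ is
proportional to $t^{j-2}(1-t^2)^{(d-j-2)/2}$, and $\max(t,|\tau|)\le P\le1$ by
\eqref{proj}. Therefore
\[
F_{1,0}\le C\int_0^1t^k(1-t^2)^{\frac{d-j-2}2}\,\di t\le C,\qquad
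\tau^2F_{0,1}\le C\tau^2\int_0^1\frac{\di t}{\max(t,|\tau|)^2}\le C|\tau|.
\]
Since $|p(e|A)|^2=\alpha^2\beta\le\beta$, this proves \eqref{thetabound}.

In particular $\Theta^0\le C$. Let $\rho_i=2^{-i}\rho$. Lemma \ref{mass} with
$m=j-k-1$ gives
\begin{equation}\label{shell}
J(B_{\rho_i}\setminus B_{\rho_{i+1}})\le C\rho_i^k(1+\rho_i/R)^{j-k}.
\end{equation}
For $k\ge1$, the claim follows by summing over $i\ge0$.

Let $k=0$ and $\rho'=\min(\rho,R/2)$. By (R3), the set $X\cap B_{\rho'}$ is empty or
satisfies the assumptions of Lemma \ref{degree} with radius $\rho'$. It agrees
with $X$ in the open ball, and $|I|+1-d=j-d$ for $|I|=j-1$. Hence
\eqref{thetabound} and Lemma \ref{degree} give $J(\inter B_{\rho'})\le C$. The rest
of $B_\rho$ is covered by the shells with $\rho_i\ge\rho'$. If such a shell has
$i\ge1$, then $\rho_i\ge R/2$, and the bound in \eqref{shell} is at most
$C(\rho_i/R)^j$. These shells therefore contribute at most $C(1+\rho/R)^j$ in
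total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Lemma \ref{origin}. For (b) and (c), we treat
$\R^d\setminus\{o\}$ and the origin separately.

Let $B$ be a closed ball of radius less than $R$ that meets $X$ and does not
contain $o$, and let $E\subseteq\inter B$ be a Borel set. By (R3) and Lemma
\ref{sard}, the set $X\cap B$ satisfies the assumptions of Theorem \ref{known}. It
agrees with $X$ in $\inter B$. Writing $\psi_E=\one_E(x)\psi$, we obtain
\begin{equation}\label{local}
\int_{\Li_j^d}\Psi^{\psi_E}_{k,L}(X\cap L)\,\di L=\mathcal R^{\psi_E}_{j,k}(X).
\end{equation}

To pass to total variations, let $f_1=0,f_2,f_3,\dots$ be dense in the unit ball of
$C_0(\R^d\times S^{d-1})$, and let $\phi_l(L)$ be the integral of $\one_E(x)f_l(x,u)$
against $\Lambda_k^L(X\cap L;\cdot)$. The functions $\phi_l$ are measurable, and
\[
\sup_l\phi_l(L)=|\Lambda_k^L|(X\cap L;E\times S^{d-1}).
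\]
Given $l_0$, choose a Borel function $l(L)\le l_0$ that attains
$\max_{l\le l_0}\phi_l(L)$ for almost all $L$. Apply \eqref{local} to
$\psi(L,x,u)=f_{l(L)}(x,u)$, and let $l_0\to\infty$. Monotone convergence gives
\begin{equation}\label{variation}
\int_{\Li_j^d}|\Lambda_k^L|(X\cap L;E\times S^{d-1})\,\di L
\le\frac{J(E)}{\sigma_{j-k}}.
\end{equation}
The set $X\setminus\{o\}$ is a countable disjoint union of sets $E$ of this kind,
so \eqref{variation} holds for every Borel set $E\subseteq\R^d\setminus\{o\}$. Since
$X$ is bounded, $J(\R^d)<\infty$ by Lemma \ref{Jbound}. Dominated convergence on
both sides then extends \eqref{local} to $E=\R^d\setminus\{o\}$, with absolutely
convergent integrals. For this $E$, the right side of \eqref{local} is
$\mathcal R^\psi_{j,k}(X)$.

It remains to find the mass at the origin, which is zero if $o\notin X$. Let
$o\in X$. By Lemma \ref{origin}, for almost all $L$ the outer unit normals of
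$X\cap L$ at $o$, relative to $L$, are exactly the elements of $N_L$. Let
$W\subseteq S^{d-1}$ be a Borel set. For $Y=X\cap L$ and the set $\{o\}\times W$, the
left side of \eqref{steiner} equals $\eps^j\Ha^{j-1}(N_L\cap W)/j$. Comparing
coefficients, we get
\begin{equation}\label{apex}
\Lambda_k^L(X\cap L;\{o\}\times W)
=\frac{\one_{\{k=0\}}}{\sigma_j}\,\Ha^{j-1}(N_L\cap W).
\end{equation}
The set $\{(L,u)\mid u\in N_L\}$ is Borel, because its complement in the compact
set $\{(L,u)\mid u\in L\cap S^{d-1}\}$ is $\sigma$-compact. So \eqref{apex} can be
integrated over $L$, and this gives the last term in (c). The measure in
\eqref{apex} is non-negative and has mass at most $\one_{\{k=0\}}$. Together with
\eqref{variation} for $E=B_\rho\setminus\{o\}$ and Lemma \ref{Jbound}, this proves
(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARJ} J.~Auneau, J.~Rataj and E.~B.~V.~Jensen, Closed form of the
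rotational Crofton formula, \emph{Math. Nachr.} 285 (2012), 164--180.

\bibitem{AZJ} J.~Auneau-Cognacq, J.~Ziegel and E.~B.~V.~Jensen, Rotational
integral geometry of tensor valuations, \emph{Adv. in Appl. Math.} 50 (2013),
429--444.

\bibitem{DK} E.~Dare and M.~Kiderlen, Rotational Crofton formulae with a fixed
subspace, arXiv:2308.11972.

\bibitem{Fe} H.~Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93
(1959), 418--491.

\bibitem{HW} D.~Hug and J.~A.~Weis, Integral geometric formulae for Minkowski
tensors, arXiv:1712.09699.

\bibitem{jensen} E.~B.~V.~Jensen, \emph{Local Stereology}, World Scientific,
Singapore, 1998.

\bibitem{JR} E.~B.~V.~Jensen and J.~Rataj, A rotational integral formula for
intrinsic volumes, \emph{Adv. in Appl. Math.} 41 (2008), 530--560.

\bibitem{RZ} J.~Rataj and M.~Z\"ahle, \emph{Curvature Measures of Singular Sets},
Springer, Cham, 2019.

\bibitem{RZaj} J.~Rataj and L.~Zaj\'{\i}\v{c}ek, On the structure of sets with
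positive reach, \emph{Math. Nachr.} 290 (2017), 1806--1829; arXiv:1604.08841.

\bibitem{SJ} A.~M.~Svane and E.~B.~V.~Jensen, Rotational Crofton formulae for
Minkowski tensors and some affine counterparts, \emph{Adv. in Appl. Math.} 91
(2017), 44--75; arXiv:1610.04488.

\bibitem{Z} M.~Z\"ahle, Integral and current representation of Federer's
curvature measures, \emph{Arch. Math.} 46 (1986), 557--567.

\end{thebibliography}

\end{document}
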